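\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{a4}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\tod}{\stackrel{d}{\to}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Atoms and scaling limits of minimax values]{Atoms and scaling limits of minimax values on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the value of the minimax game on a leafless Galton-Watson tree, cut off at level $2n$, with independent uniform terminal values. Martin and Stasi\'nski showed that its limit is either uniform or discrete, and described the fluctuations around the atoms under various regularity assumptions.

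We show that a finite offspring mean is enough: every atom then has a non-degenerate scaling limit, with convergence in total variation. No weaker moment condition suffices, even after an arbitrary prescribed change of variable. For every offspring distribution, we decide whether the fluctuations are stochastically compact on the linear scale and on the logarithmic scale. We also obtain limit laws for all regularly varying tails heavier than the critical one, and for smooth critical tails.

Finally we answer three questions of Martin and Stasi\'nski. In particular the limit can have infinitely many atoms, but only if no node has a single child.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the fluctuations of the value of a two-player game on a large random tree.

Take a Galton-Watson tree in which every node has at least one child, and remove everything below level $2n$. Give the nodes at level $2n$ independent values, uniform on $[0,1]$. Working upwards, a node at an odd level receives the largest of its children's values, and a node at an even level the smallest. The value $W_{2n}$ of the root is the result of optimal play when a minimiser and a maximiser take turns to move a token down the tree.

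For regular trees, Pearl \cite{Pearl} proved that $W_{2n}$ tends to a constant, and Ali Khan, Devroye and Neininger \cite{ADN} found the limit law of its fluctuations. Martin and Stasi\'nski \cite{MS} introduced the Galton-Watson model. They proved that $W_{2n}$ converges in distribution, and that the limit $W$ is either uniform or discrete. Their main scaling theorem describes $W_{2n}$ near an atom of $W$ in three regimes. It leaves out neutral atoms at which the recursion is not smooth, and all heavy tails other than exact power laws.

One would like a scaling limit at every atom, for every offspring distribution. We prove this when the mean is finite. We show that it fails under every weaker moment condition, and we determine a good deal of what remains true for heavy tails.

The results are stated below. Section \ref{sec:examples} contains examples, two further results and some open questions. The proofs are in Sections \ref{sec:proofs} and \ref{sec:optimal}.

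We first mention some related work. Alsmeyer and Meiners \cite{AM} study the fixed-point equation satisfied by the limit in \cite{ADN}, and the smoothness of its solutions. Holroyd and Martin \cite{HM} treat games on Galton-Watson trees with leaves, and Angel, Ray and Spinka \cite{ARS} a minimax game with random payoffs on the edges of a regular tree. Several of our results have counterparts for the population size of a branching process, and we borrow from that theory. The relevant results are the Kesten-Stigum theorem \cite{KS}, the Seneta-Heyde norming \cite{Seneta68,Heyde}, and the work of Darling \cite{Darling}, Seneta \cite{Seneta73}, Schuh and Barbour \cite{SB} and Davies \cite{Davies} on infinite means. We also use L\'evy's algorithm for Abel's functional equation \cite{Levy,Szekeres}.

\subsection{Main results}
Let $M$ have the offspring distribution $(p_k)_{k\ge1}$, with generating function $G$ and mean $\mu\le\infty$. Put
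\[
K=\min\{k:p_k>0\},\qquad R=1-G,\qquad f=R\circ R .
\]
Superscripts on maps denote iteration. The map $f$ is an increasing analytic diffeomorphism of $(0,1)$, and $\P(W_{2n}\le x)=f^n(x)$; see \cite{MS}. So $W_{2n}$ is distributed as $f^{-n}(U)$, with $U$ uniform. Except in Section \ref{sec:examples} and in the proofs of its propositions, we assume that $f$ is not the identity.

Let $J$ be a component of the open set $\{x:f(x)\ne x\}$, and let $q$ be its repelling endpoint. This is the left endpoint if $f(x)>x$ on $J$, and the right endpoint otherwise. Then $\P(W_{2n}\in J)=|J|$ for every $n$, and this mass converges to $q$. The points $q$ obtained in this way are exactly the \emph{atoms} of $W$.

Our first result answers Questions (4) and (5) of \cite[Section 2.2]{MS}. (Numbering and statements from \cite{MS} refer to the version of June 2018.)

\begin{theorem}\label{thm:atoms}\leavevmode
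\begin{itemize}
\item[(a)] If $p_1>0$ or $\E M^{1/K}<\infty$, then $f$ has finitely many fixed points.
\item[(b)] Let $K\ge2$, and let $\Phi\ge0$ satisfy $\Phi(n)=o(n^{1/K})$. There is an offspring distribution with this $K$, and with $\E\Phi(M)<\infty$, for which $W$ has infinitely many atoms.
\item[(c)] Finitely supported offspring distributions can give arbitrarily many atoms.
\end{itemize}
\end{theorem}

We now fix $J$ and $q$, so that the two sides of an atom are treated separately. Let $X_n$ have the law of $|W_{2n}-q|$ conditioned on $W_{2n}\in J$, and let $w_n$ be its median. Write $\xi=f'(q)$ when this derivative exists in $[1,\infty]$.

Theorem 1.3 of \cite{MS} makes three assertions. If $1<\xi<\infty$, then $\xi^nX_n$ has a continuous limit. If $\xi=1$ and $f$ has a first non-zero higher derivative at $q$, of order $k$, then $n^{1/(k-1)}X_n$ tends to a constant. If $\xi=\infty$ and $\sum_{k\le n}kp_k\sim cn^\rho$ with $0<\rho<1$, then $-[K(1-\rho)]^n\log X_n$ has a positive limit in distribution.

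The next theorem covers every atom whenever the mean is finite.

\begin{theorem}\label{thm:light}
Suppose that $q\in(0,1)$ or that $\E M^{1/K}<\infty$. Then $\xi$ exists and is finite.
\begin{itemize}
\item[(a)] If $\xi>1$, then $X_n/w_n$ converges in total variation to a law with a continuous positive density on $(0,\infty)$. If $q\in\{0,1\}$ and $\E M\log M=\infty$, then $\xi^nw_n\to\infty$. In all other cases $\xi^nw_n$ has a finite positive limit.
\item[(b)] If $\xi=1$, then $X_n/w_n\to1$ in probability, and
\[
\frac{X_n-w_n}{w_n-w_{n+1}}
\]
converges in total variation to a law with a continuous positive density on $\R$. If moreover $|f(x)-x|\sim c|x-q|^k$ as $x\to q$ in $J$, for some real $k>1$, then
\[
w_n\sim\big((k-1)cn\big)^{-1/(k-1)},\qquad w_n-w_{n+1}\sim\frac{w_n}{(k-1)n}.
\]
\end{itemize}
\end{theorem}

Part (a) shows that the first assertion quoted from \cite{MS} needs an extra hypothesis at the endpoints, and supplies a normalisation which does without it. Part (b) needs no differentiability assumption, and finds the random fluctuations around the constant limit of \cite{MS}.

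There remain the atoms $q\in\{0,1\}$ for heavy-tailed offspring distributions. For these atoms put
\[
L_n=\begin{cases}-\log X_n,&q=0,\\ -K^{-1}\log X_n,&q=1,\end{cases}
\qquad\qquad
\chi(t)=-\log\E\min(1,Me^{-Kt}),
\]
and let $\ell_n$ be the median of $L_n$.

We say that a sequence $Z_n$ \emph{has a scaling limit} if $(Z_n-b_n)/a_n$ converges in distribution to a non-constant limit, for some $a_n>0$ and $b_n\in\R$. It is \emph{stochastically compact} if $a_n$ and $b_n$ can be chosen so that this sequence is tight and has no constant subsequential limit. The next result makes no regularity assumption on the tail.

\begin{theorem}\label{thm:all}
Let $q\in\{0,1\}$ be an atom.
\begin{itemize}
\item[(a)] $X_n$ is stochastically compact if and only if either $K=1$ and $\mu<\infty$, or $K\ge2$ and $\P(M>n)=O(n^{-1/K})$.
\item[(b)] $L_n$ is stochastically compact if and only if
\begin{equation}\label{eq:crit}
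t-\chi(t)=O\big(1+|\chi(t)-\chi(\chi(t))|\big)\qquad\text{as }t\to\infty.
\end{equation}
\item[(c)] Suppose $\xi=\infty$, or equivalently $t-\chi(t)\to\infty$. Fix $t_*$ such that $\chi(t)\le t-1$ for $t\ge t_*$, and let $N(t)=\min\{j\ge0:\chi^j(t)\le t_*\}$. Then $N(L_n)/n\to1$ in probability.
\end{itemize}
\end{theorem}

If $p_1>0$ and $\mu=\infty$, then $0$ is an atom. So \emph{when $p_1>0$, the sequence $X_n$ has a scaling limit at every atom if and only if $\mu<\infty$.}

With some regularity of the tail, we get convergence for infinite means too.

\begin{theorem}\label{thm:heavy}
Let $q\in\{0,1\}$.
\begin{itemize}
\item[(a)] Suppose that $\log\P(M>e^{Kt})=-\sigma(t)+O(1)$ as $t\to\infty$, where $\sigma:\R\to\R$ is strictly increasing with Lipschitz constant $\kappa<1$. Then $q$ is an atom, and $\sigma^n(L_n)\tod Y$ for a finite random variable $Y$.

If $\P(M>x)$ is regularly varying with index $-\gamma$, where $0\le\gamma<1/K$, then such a $\sigma$ exists, and $Y$ has a continuous distribution function.
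\item[(b)] Let $0<\gamma<1/K$ and $\alpha=K\gamma$. Suppose that
\begin{equation}\label{eq:davies}
\log\P(M>e^t)=-\gamma t+O\big(1+t\epsilon(t)\big),
\end{equation}
where $\epsilon$ is positive and non-increasing, and $\int_1^\infty\epsilon(t)\,dt/t<\infty$. Then $q$ is an atom, and $\alpha^nL_n$ converges in distribution to a non-constant limit in $(0,\infty)$.
\item[(c)] Suppose that $\log\P(M>e^t)=-\tau(t)+r(t)$ for $t\ge0$, where $\tau$ is $C^2$, both $\tau''$ and $r$ are integrable, $r(t)\to0$, and $\tau'(t)\to\gamma\in(0,1]$. If $q$ is an atom, then $(L_n-\ell_n)/(\ell_{n+1}-\ell_n)$ converges in total variation to a law with a density.
\end{itemize}
\end{theorem}

The hypothesis of \cite{MS} for $\xi=\infty$ gives $\P(M>n)\sim c'n^{\rho-1}$, by partial summation. So their result is the case $\sigma(t)=K(1-\rho)t$ of part (a), which also shows that their limit is continuous. The condition in (b) is modelled on that of Davies \cite{Davies}. Part (c) includes the critical index $\gamma=1/K$.

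Our last theorem shows that there is no limit law for all offspring distributions, and that two of the hypotheses above are optimal.

\begin{theorem}\label{thm:optimal}\leavevmode
\begin{itemize}
\item[(a)] Let $\Phi\ge0$ satisfy $\Phi(n)=o(n)$, and let $\omega:(0,1)\to\R$ be continuous and strictly monotone. There is an offspring distribution with $p_1>0$ and $\E\Phi(M)<\infty$ such that $q=0$ is an atom and $\omega(X_n)$ is not stochastically compact. One distribution can serve for countably many given functions $\omega$.
\item[(b)] Let $K\ge1$ and $0<\gamma<1/K$. Let $\epsilon$ be positive and non-increasing, with $\int_1^\infty\epsilon(t)\,dt/t=\infty$. There is an offspring distribution with this $K$, whose tail is regularly varying and satisfies \eqref{eq:davies}, such that $L_n$ has no scaling limit at either endpoint.
\end{itemize}
\end{theorem}

In (a) it is essential that $\omega$ is chosen first. For a given distribution one can always solve Abel's equation to make the law of $\omega(X_n)-n$ independent of $n$, but this gives no information about $X_n$.

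\section{Examples, remarks and open questions}\label{sec:examples}

We begin with three examples at $q=0$.

Let $p_1=1/2$, and let $p_k$ be proportional to $(k\log k)^{-2}$ for $k\ge3$, with $p_2=0$. Then $\xi=p_1\mu\in(1,\infty)$ and $\E M\log M=\infty$. So $\xi^nX_n\to\infty$ in probability, although $X_n/w_n$ converges.

Let $p_1>0$ and $\P(M>n)=cn^{-1}(1+O((\log n)^{-2}))$. Then $t-\chi(t)=\log t+O(1)$, and it follows from \eqref{eq:psichi} below that $\ell_n\sim n\log n$ and $\ell_{n+1}-\ell_n\sim\log n$. By Theorem \ref{thm:heavy}(c), $(L_n-\ell_n)/\log n$ has a continuous limit.

Let $\P(M>n)\sim c/\log n$. Then \eqref{eq:crit} fails. Theorem \ref{thm:heavy}(a) applies with $\sigma(t)=\log(2+t)$ for $t\ge0$, extended linearly to $t<0$. So we obtain a continuous limit after taking about $n$ logarithms of $1/X_n$.

\subsection{When are the endpoints atoms?}
Since $R$ commutes with $f$, the point $0$ is an atom if and only if $1$ is. Proposition 2.1 of \cite{MS} decides whether they are when $p_1\mu\ne1$, with $p_1>0$ or $\mu<\infty$. The following criterion covers all cases with $p_1>0$. Here $G^{-1}$ is analytic at $0$, and we write
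\[
G^{-1}(s)=\sum_{r\ge1}b_rs^r,\qquad c_r=(-1)^{r-1}\E\binom Mr\in[-\infty,\infty].
\]

\begin{proposition}\label{prop:end}
Let $p_1>0$. Then $f$ is the identity if and only if $c_r=b_r$ for all $r$. Otherwise let $r$ be the first index with $c_r\ne b_r$. For all small $x>0$, the sign of $f(x)-x$ is that of $c_r-b_r$. So $0$ and $1$ are atoms if and only if $c_r>b_r$.
\end{proposition}

This gives neutral atoms at which $f$ is not smooth, a possibility left open in \cite{MS}. Start from a geometric distribution, for which $f$ is the identity. Fix $\beta\in(2,3)$ and a small $\eta>0$. Add $\eta k^{-\beta-1}$ to $p_k$ for each $k\ge6$, and adjust $p_3,p_4,p_5$ to restore the total mass and the first two moments.

Then $b_1,b_2,c_1,c_2$ are unchanged and $c_3=\infty$, so $0$ is an atom with $\xi=1$. From $G'''(1-s)\sim\eta\Gamma(3-\beta)s^{\beta-3}$ we get $f(x)-x\sim cx^\beta$ with $c>0$. Theorem \ref{thm:light}(b) applies with the non-integer exponent $k=\beta$.

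\subsection{Tails when $f$ is the identity, and open questions}
Question (2) of \cite{MS} asks which tails are possible when $f$ is the identity.

\begin{proposition}\label{prop:id}
Suppose that $f$ is the identity. If $K=1$, then $\E e^{aM}<\infty$ for some $a>0$. If $K\ge2$, then
\[
\P(M>n)\sim\frac{(p_Kn)^{-1/K}}{\Gamma(1-1/K)}.
\]
\end{proposition}

The examples in \cite{MS} show that every $K$ occurs. The same question asks whether a finite mean forces a geometric distribution. It does not: the example $G(x)=(3-\sqrt{9-4x-4x^2})/2$, given there for another purpose, has mean $3$.

Two problems remain open.
\begin{itemize}
\item[(1)] Theorem \ref{thm:all} characterises stochastic compactness, but for convergence of $L_n$ we have only sufficient conditions. Is there a usable necessary and sufficient one?
\item[(2)] We have not described all the distributions for which $f$ is the identity, as asked in Question (1) of \cite{MS}.
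\end{itemize}

\section{Proofs: atoms and scaling limits}\label{sec:proofs}

Define $F(x)=|f(q\pm x)-q|$ for $0<x<|J|$, with the sign for which $q\pm x\in J$. This is an increasing diffeomorphism of $(0,|J|)$ with $F(x)>x$. We realise all the $X_n$ together by
\[
X_n=F^{-n}(X_0),\qquad X_0\text{ uniform on }(0,|J|).
\]
In particular $w_n=F^{-n}(w_0)$. Let
\begin{equation}\label{eq:T}
T(s)=1-G(1-s)=s\sum_{i\ge0}\P(M>i)(1-s)^i .
\end{equation}
This function is increasing and concave, and $f=T\circ G$. We have $F=T\circ G$ if $q=0$, and $F=G\circ T$ if $q=1$. Also
\begin{equation}\label{eq:trunc}
(1-e^{-1})\,\E\min(1,sM)\le T(s)\le\E\min(1,sM)=s\int_0^{1/s}\P(M>x)\,dx .
\end{equation}

We use two standard facts from \cite[Section 1.7]{BGT}. The first is Karamata's theorem. For non-increasing $a_i\ge0$, $\rho>0$ and slowly varying $l$, we have $\sum_i a_i(1-s)^i\sim s^{-\rho}l(1/s)$ as $s\to0$ if and only if $a_i\sim i^{\rho-1}l(i)/\Gamma(\rho)$. The second is the monotone density theorem: if the concave function $T$ is regularly varying at $0$ with index $\gamma\ge0$, then $sT'(s)/T(s)\to\gamma$.

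\subsection{Proofs of Theorem \ref{thm:atoms} and Propositions \ref{prop:end} and \ref{prop:id}}
With $s=G(x)$, we have $f(x)-x=T(s)-G^{-1}(s)$.

\begin{proof}[Proof of Proposition \ref{prop:end}]
By monotone convergence, $T^{(r)}(s)/r!\to c_r$ as $s\downarrow0$. Suppose $r$ is the first index with $c_r\ne b_r$. The derivatives of $T-G^{-1}$ of orders $0,\dots,r-1$ tend to zero at $0$, and the $r$th has the sign of $c_r-b_r$ near $0$. Hence so does $T-G^{-1}$.

If there is no such $r$, then $\E(1+s)^M=1+\sum_r|b_r|s^r<\infty$ for small $s>0$. So $T$ is analytic at $0$, and has the same Taylor series as $G^{-1}$. Then $f(x)=x$ near $0$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:id}]
The case $K=1$ follows from the previous paragraph. If $K\ge2$, then $T(s)=G^{-1}(s)\sim(s/p_K)^{1/K}$. Apply Karamata's theorem to \eqref{eq:T}, with $\rho=1-1/K$.
\end{proof}

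\begin{proof}[Proof of Theorem \ref{thm:atoms}]
(a) By analyticity, fixed points can accumulate only at $0$ and $1$. The map $R$ sends those near $1$ to those near $0$, so it is enough to look at $0$. If $p_1>0$, use Proposition \ref{prop:end}.

Now let $K\ge2$ and $\E M^{1/K}<\infty$. The quantity $s^{-1/K}\min(1,sM)$ is at most $M^{1/K}$, and tends to $0$ with $s$. By \eqref{eq:trunc} and dominated convergence, $T(s)=o(s^{1/K})$. Hence $f(x)=o(x)$. So $0$ is an isolated fixed point, and we note that it is not an atom.

(b) Choose integers $N_1>K$ and $N_{j+1}\ge N_j^3$, so large that the numbers $\pi_j=jN_j^{-1/K}$ satisfy $\pi_j(1+\Phi(N_j))\le2^{-j-1}$. Put mass $\pi_j$ at $N_j$, and the remaining mass at $K$. Then $\E\Phi(M)<\infty$. By \eqref{eq:trunc},
\[
T(N_j^{-1})\ge(1-e^{-1})\,jN_j^{-1/K},
\]
while
\[
T(N_j^{-2})\le N_j^{-2}\big(K+j^2N_j^{1-1/K}\big)+O\big(jN_j^{-3/K}\big)=o\big(N_j^{-2/K}\big).
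\]
Since $G^{-1}(s)\asymp s^{1/K}$, the ratio $f(x)/x$ has lower limit $0$ and upper limit $\infty$ as $x\to0$. Whenever $a<b$, $f(a)<a$ and $f(b)>b$, the component containing $b$ has its repelling endpoint in $(a,b)$. So there are infinitely many atoms.

(c) In this example, replace $M$ by $\min(M,N)$. The corresponding maps converge pointwise to $f$ as $N\to\infty$. So any finite number of the sign changes of $f(x)-x$ persist for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:light}: interior atoms and light tails}
The following lemma is a form of L\'evy's algorithm \cite{Levy,Szekeres}. We include the proof, which is the usual bounded distortion argument.

\begin{lemma}\label{lem:levy}
Let $\phi$ be an increasing $C^1$ diffeomorphism of an open interval $I$, without fixed points. Suppose that $\log\phi'$ has bounded variation near the attracting end of $I$, and let $\lambda$ be the limit of $\phi'$ there. Fix $t_0\in I$ and put $t_n=\phi^n(t_0)$. Then
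\[
\Lambda_n(t)=\frac{\phi^n(t)-t_n}{t_{n+1}-t_n}
\]
converges, locally uniformly together with its derivative, to a function $\Lambda$. This function satisfies $\Lambda\circ\phi=1+\lambda\Lambda$, and $\Lambda'$ has no zeros.
\end{lemma}

\begin{proof}
Any compact subset of $I$ lies between $t_{-m}$ and $t_m$ for some $m$. For such $t$, let $\rho_n(t)=(\phi^n)'(t)/(\phi^n)'(t_0)$. Then
\[
\log\rho_n(t)=\sum_{j<n}\big[\log\phi'(\phi^j(t))-\log\phi'(t_j)\big].
\]
The $j$th term is bounded by the variation of $\log\phi'$ between $t_{j-m}$ and $t_{j+m}$. These bounds are summable over large $j$, since each point lies in at most $2m+1$ of the intervals. So $\rho_n$ converges locally uniformly to a positive continuous function.

The convergence of $\Lambda_n$ now follows from $\Lambda_n(t)=\int_{t_0}^t\rho_n\big/\int_{t_0}^{t_1}\rho_n$. For the functional equation, let $n\to\infty$ in
\[
\Lambda_n(\phi(t))=1+\frac{t_{n+2}-t_{n+1}}{t_{n+1}-t_n}\,\Lambda_{n+1}(t).\qedhere
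\]
\end{proof}

If $Z$ has a continuous positive density on $I$, the densities of $\Lambda_n(Z)$ therefore converge pointwise on $\Lambda(I)$ to that of $\Lambda(Z)$, which is continuous and positive there. By Scheff\'e's lemma the laws converge in total variation. The same holds after composing with affine maps that have a non-constant limit.

\begin{proof}[Proof of Theorem \ref{thm:light}]
We have
\[
\log f'(x)=\log G'(R(x))+\log G'(x),
\]
and both terms are monotone. They are bounded near $q$ if $q\in(0,1)$. If $q\in\{0,1\}$, the proof of Theorem \ref{thm:atoms}(a) shows that $K=1$. So $0<p_1\le G'\le\mu<\infty$, and the terms are again bounded.

Thus $\xi$ exists and is finite, and Lemma \ref{lem:levy} applies to $\phi=F^{-1}$, with $t_n=w_n$ and $\lambda=1/\xi$. Note that $w_{n+1}/w_n\to1/\xi$, and that
\begin{equation}\label{eq:Xw}
X_n-w_n=-(w_n-w_{n+1})\Lambda_n(X_0).
\end{equation}

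Suppose $\xi=1$. Then $\Lambda\circ\phi=\Lambda+1$, so $\Lambda$ has range $\R$, and both limits in (b) follow from \eqref{eq:Xw}. If $F(x)-x\sim cx^k$, then $w_n-w_{n+1}\sim cw_n^k$. Hence $w_{n+1}^{1-k}-w_n^{1-k}\to(k-1)c$, which gives the stated asymptotics.

Suppose $\xi>1$. By \eqref{eq:Xw}, $X_n/w_n$ converges in total variation to $v(X_0)$, where $v=1-(1-1/\xi)\Lambda$. Since $v(w_0)=1$ and $v\circ\phi=v/\xi$, the range of $v$ is $(0,\infty)$.

It remains to examine
\[
\xi^nw_n=w_0\prod_{j=1}^n\frac{\xi w_j}{F(w_j)}.
\]
The $w_j$ decay geometrically. If $q\in(0,1)$, then $F(x)=\xi x(1+O(x))$, so the product has a finite positive limit.

If $q\in\{0,1\}$, put $\eta(s)=1-T(s)/(\mu s)$, which decreases to $0$ as $s\downarrow0$. Then
\[
F(x)=\xi x\,(1+O(x))\,(1-\eta(\tilde x)),
\]
where $\tilde x=G(x)$ for $q=0$ and $\tilde x=x$ for $q=1$. So the product has a finite positive limit if $\sum_j\eta(\tilde w_j)<\infty$, and tends to infinity otherwise. As $\tilde w_{j+1}/\tilde w_j\to1/\xi<1$, this sum is finite exactly when $\int_0^1\eta(s)\,ds/s$ is. By \eqref{eq:T},
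\[
\mu\int_0^1\frac{\eta(s)}s\,ds=\sum_{i\ge1}\P(M>i)\Big(1+\frac12+\dots+\frac1i\Big),
\]
which is finite if and only if $\E M\log M<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}: arbitrary tails}
Let $q\in\{0,1\}$. For $t>0$ put $g(t)=-\log G(e^{-t})$ and $\theta(t)=-\log T(e^{-t})$, and
\begin{equation}\label{eq:psi}
\psi(t)=\begin{cases}\theta(g(t)),&q=0,\\ K^{-1}g(\theta(Kt)),&q=1.\end{cases}
\end{equation}
The point $q$ is an atom exactly when $\psi(t)<t$ for all large $t$. In that case $L_0$ has a continuous positive density on an interval $I=(t_-,\infty)$, with $t_-\ge0$. The map $\psi$ is a diffeomorphism of $I$, and
\[
L_n=\phi^n(L_0),\qquad\text{where }\phi=\psi^{-1}.
\]

As $G(x)/x^K$ is analytic and positive at $0$, we have $g(t)=Kt+O(1)$, $g'(t)\to K$ and $g''(t)=O(e^{-t})$. As $T$ is concave, $0<\theta'\le1$, and $e^t\theta'(t)=T'(e^{-t})/T(e^{-t})$ is non-decreasing. Using also \eqref{eq:trunc}, we get
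\begin{equation}\label{eq:psichi}
\sup_{t>0}|\psi(t)-\chi(t)|<\infty ,
\end{equation}
and, for all sufficiently large $t'\le t$,
\begin{equation}\label{eq:psiprime}
\psi'(t)\le2K,\qquad\psi'(t')\le2e^{2K(t-t')}\psi'(t).
\end{equation}
Note that $\chi$ is non-decreasing and $K$-Lipschitz.

\begin{lemma}\label{lem:compact}
Let $\omega$ be continuous and strictly increasing on $I$. Fix $t_0\in I$ and put $t_n=\phi^n(t_0)$. Then $\omega(L_n)$ is stochastically compact if and only if, for some $m\ge1$, the numbers $D_n=\omega(t_{n+m})-\omega(t_n)$ satisfy $D_{n+1}\asymp D_n$ for $n\ge0$.
\end{lemma}

\begin{proof}
Write $Q_n(t)=(\omega(\phi^n(t))-b_n)/a_n$, an increasing function of $t$. The sequence $Q_n(L_0)$ is tight if and only if $Q_n(t_j)$ is bounded in $n$ for each $j\in\Z$.

If $D_{n+1}\asymp D_n$, take $b_n=\omega(t_n)$ and $a_n=D_n$. Then we have tightness, and the relations $Q_n(t_0)=0$ and $Q_n(t_m)=1$ exclude constant limits.

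Conversely, suppose $Q_n(L_0)$ is tight with no constant subsequential limit. Then $\liminf_n[Q_n(t_j)-Q_n(t_{-j})]>0$ for some $j$, since otherwise a diagonal subsequence would converge to a constant. With $m=2j$, this says $D_{n-j}\ge ca_n$ for large $n$. Tightness gives $D_{n-j\pm1}\le Ca_n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $\delta(t)=t-\psi(t)>0$ and $d_n=\ell_{n+1}-\ell_n=\delta(\ell_{n+1})$. By \eqref{eq:psiprime}, $\delta(\psi(t))\le2K\delta(t)$ for large $t$. In particular $d_{n-1}\le2Kd_n$ for large $n$. We begin with part (b).

(b) For fixed $m$ we have $\ell_{n+m}-\ell_n\asymp d_{n+m-1}$. So by Lemma \ref{lem:compact}, $L_n$ is stochastically compact if and only if $d_{n+1}=O(d_n)$. We claim that this is equivalent to
\begin{equation}\label{eq:delta}
\delta(t)=O\big(\delta(\psi(t))\big).
\end{equation}
One direction follows by taking $t=\ell_{n+2}$. For the other, let $t\in[\ell_n,\ell_{n+1}]$. Then $\delta(t)\le d_{n-1}+d_n$. Also $[\psi^3(t),\psi(t)]$ contains $[\ell_{n-2},\ell_{n-1}]$, so $d_{n-2}\le(1+2K)\delta(\psi(t))$. This proves the claim.

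By \eqref{eq:psichi}, condition \eqref{eq:crit} says that $\delta(t)\le C(1+\delta(y))$ for large $t$, where $y=\psi(t)$. This clearly follows from \eqref{eq:delta}. For the converse we need only consider those $t$ with $\delta(y)\le1$, and for these $t-y\le2C$. Now
\[
\psi(y)-\psi(y-2)>(y-1)-(y-2)=1,
\]
so $\psi'\ge1/2$ at some point of $[y-2,y]$. By \eqref{eq:psiprime}, $\psi'\ge c:=\frac14e^{-4K(C+1)}$ throughout $[y,t]$. Hence $\delta(y)=\psi(t)-\psi(y)\ge c\,\delta(t)$, as required.

(a) By \eqref{eq:trunc} and \eqref{eq:psichi}, the stated tail condition is equivalent to $\E\min(1,sM)=O(s^{1/K})$, and so to the boundedness of $\delta$. We use Lemma \ref{lem:compact} with $\omega(L_n)=-X_n$ and $t_n=\ell_n$, so that $D_n=w_n-w_{n+m}$.

If $\delta$ is bounded, then $d_{n+1}\asymp d_n$ by part (b), and $w_{n+1}\asymp w_n$. So $w_n-w_{n+1}\asymp w_nd_n$, and the condition of the lemma holds with $m=1$.

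If $\delta$ is unbounded, then so is $d_n$, and $w_{n+1}/w_n\to0$ along a subsequence. For every $m$ we have $D_{n+1}/D_n\le w_{n+1}/(w_n-w_{n+1})$, so the condition fails.

(c) The equivalence in the statement follows from \eqref{eq:psichi}. Fix $m\ge2$. By \eqref{eq:psichi} and the Lipschitz property of $\chi$,
\[
|\chi^j(\ell_{n+m})-\ell_{n+m-j}|\le C(1+K+\dots+K^{m-1})\qquad(0\le j\le m).
\]
Since $d_n\to\infty$, this gives $\ell_{n-1}\le\chi^m(\ell_{n+m})\le\ell_{n+1}$ for large $n$. The function $N$ is non-decreasing, so for large $n$
\[
m+N(\ell_{n-1})\le N(\ell_{n+m})\le m+N(\ell_{n+1}).
\]
All limit points of $N(\ell_n)/n$ therefore lie in $[m/(m+1),m/(m-1)]$. As $m$ is arbitrary, $N(\ell_n)/n\to1$. Finally $\ell_{n-j}\le L_n\le\ell_{n+j}$ for a random $j$ which does not depend on $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:heavy}: regular heavy tails}
For parts (a) and (b) we rewrite the identity in \eqref{eq:trunc} as
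\begin{equation}\label{eq:chi}
e^{-\chi(t)}=\int_{-\infty}^tKe^{K(y-t)}\,\P(M>e^{Ky})\,dy\ \ge\ \P(M>e^{Kt}).
\end{equation}

\begin{proof}[Proof of part (a)]
We use the standard shadowing argument for expanding maps. For all $y\le t$,
\[
\P(M>e^{Ky})\le Ce^{-\sigma(y)}\le Ce^{-\sigma(t)+\kappa(t-y)}.
\]
As $\kappa<K$, \eqref{eq:chi} gives $\chi=\sigma+O(1)$. By \eqref{eq:psichi}, $|\psi-\sigma|\le C'$ on $(0,\infty)$. In particular $q$ is an atom.

For $t\in I$ and $u=\phi^{n+1}(t)$,
\[
\big|\sigma^{n+1}(\phi^{n+1}(t))-\sigma^n(\phi^n(t))\big|=\big|\sigma^n(\sigma(u))-\sigma^n(\psi(u))\big|\le C'\kappa^n .
\]
So $\sigma^n\circ\phi^n$ converges uniformly to a continuous non-decreasing function $\Lambda$, and $\sigma^n(L_n)\to Y=\Lambda(L_0)$. Moreover $\Lambda=\sigma\circ\Lambda\circ\phi$ and $|\Lambda(t)-t|\le C'/(1-\kappa)$. Since $\sigma$ is injective, it follows that
\begin{equation}\label{eq:shadow}
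\big|\phi^n(t)-\sigma^{-n}(\Lambda(t))\big|\le C'/(1-\kappa)\qquad\text{for all }n\ge0,\ t\in I.
\end{equation}

Now suppose the tail is regularly varying with index $-\gamma$, where $0\le\gamma<1/K$. The function $-\log\P(M>e^{Kt})$ is non-decreasing, and its increments over unit intervals tend to $K\gamma<1$. To construct $\sigma$, interpolate this function linearly between large integers, subtract $e^{-t}$, and extend to the left with slope $1/2$.

By Karamata's theorem and \eqref{eq:T}, $T$ is regularly varying at $0$ with index $\gamma$. So $\theta'\to\gamma$ and $\psi'\to K\gamma<1$. Hence $|\phi^n(t)-\phi^n(t')|\to\infty$ whenever $t\ne t'$. By \eqref{eq:shadow}, $\Lambda$ is strictly increasing, for any admissible $\sigma$. So $Y$ has no atoms.
\end{proof}

\begin{proof}[Proof of part (b)]
Split the integral in \eqref{eq:chi} at $y=ct$, where $c=1-\gamma$. The first part is at most $e^{-\alpha t}$. In the second,
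\[
\P(M>e^{Ky})\le\exp\big(-\alpha y+O(1+t\epsilon(ct))\big).
\]
Together with the lower bound in \eqref{eq:chi}, and with \eqref{eq:psichi}, this gives
\[
\psi(t)=\alpha t\,\big(1+O(t^{-1}+\epsilon(ct))\big).
\]
Since $\epsilon(t)\to0$, the point $q$ is an atom, and every orbit $t_n=\phi^n(t)$ satisfies $t_{n+1}/t_n\to1/\alpha$. The integral condition then gives $\sum_n(t_n^{-1}+\epsilon(ct_n))<\infty$.

Therefore $\alpha^nt_n=t\prod_{j=1}^n\alpha t_j/\psi(t_j)$ has a limit $\Lambda(t)\in(0,\infty)$. The function $\Lambda$ is non-decreasing and satisfies $\Lambda\circ\phi=\Lambda/\alpha$. So $\Lambda(L_0)$ is not constant.
\end{proof}

\begin{proof}[Proof of part (c)]
It is enough to show that $\theta'$ has bounded variation near $\infty$ and a positive limit. Indeed, by \eqref{eq:psi} the same then holds for $\psi'$ and $\phi'$, and Lemma \ref{lem:levy} applies.

Let $H(y)=e^y\,\P(M>e^y)$ for $y\in\R$, and
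\[
B(t)=\int_\R\exp(-e^{y-t})H(y)\,dy .
\]
Then $1-\E\exp(-Me^{-t})=e^{-t}B(t)$. That is,
\[
\theta(u(t))=t-\log B(t),\qquad\text{where }u(t)=-\log\big(1-\exp(-e^{-t})\big).
\]
Here $u'\to1$ and $u''=O(e^{-t})$. So it suffices to prove that $z=B'/B$ has bounded variation near $\infty$, with limit less than $1$.

Write $A=B'$ and $h(v)=\exp(v-e^v)$. For $j=0,1,2$,
\[
A^{(j)}(t)=(-1)^j\int_\R h^{(j)}(v)H(t+v)\,dv .
\]
Since $H(y)=e^y$ for $y<0$, we can extend $r$ so that $H=e^{\nu+r}$ on $\R$, with the following properties. The function $r$ is bounded and integrable, $\nu$ is $C^2$ with $\nu''$ integrable, $\nu(y)=y$ for $y\le-1$, and $\nu'(y)\to1-\gamma\ge0$ as $y\to\infty$.

Put $\beta=\nu'(t)$. For large $t$ and all $v$, both $\nu(t+v)-\nu(t)$ and $\beta v$ are at most $\zeta(v)=C+Cv^++v^-/2$. The functions $|h^{(j)}|e^\zeta$ decay exponentially in both directions. Integration by parts gives $(-1)^j\int h^{(j)}(v)e^{\beta v}dv=\beta^j\Gamma(1+\beta)$. Hence
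\[
e^{-\nu(t)}A^{(j)}(t)=\beta^j\Gamma(1+\beta)+E_j(t),
\]
where
\[
|E_j(t)|\le C\int_\R|h^{(j)}(v)|e^{\zeta(v)}\Big(|r(t+v)|+|v|\,\Big|\int_t^{t+v}|\nu''|\Big|\Big)\,dv .
\]
By dominated convergence $E_j(t)\to0$. By Fubini's theorem $E_j$ is integrable near $\infty$. So $b=A'/A$ tends to $1-\gamma$, and
\[
b'=A''/A-b^2=O(|E_0|+|E_1|+|E_2|)
\]
is integrable near $\infty$.

Finally, $z>0$ and $z'=z(b-z)$, so $z$ always moves towards $b$. Thus $\frac d{dt}|z-b|\le-|z'|+|b'|$ almost everywhere, and $z'$ is integrable near $\infty$. The limit $z_\infty$ satisfies $z_\infty(1-\gamma-z_\infty)=0$, so $z_\infty<1$.
\end{proof}

\section{Proof of the optimality result}\label{sec:optimal}

For part (a) we use the Baire category theorem. The idea is that a very small mass at a very large offspring number makes the orbits of $\phi$ speed up abruptly, at a place and by an amount that we can choose. No fixed $\omega$ can absorb all of these changes.

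\begin{proof}[Proof of Theorem \ref{thm:optimal}(a)]
Regard $\omega$ as a function of $t=-\log x$. Changing its sign if necessary, assume that it is increasing. Write $\omega[a,b]=\omega(b)-\omega(a)$.

Let $\mathcal S$ be the set of offspring distributions with $p_1=1/2$, $p_{10}\ge1/4$ and $\E\Phi(M)<\infty$. It is complete for the metric $\sum_k(1+\Phi(k))|p_k-p_k'|$. For every $p\in\mathcal S$,
\[
f(x)\ge\tfrac14\big(1-(1-x/2)^{10}\big),
\]
and the right side has slope $5/4$ at $0$. So there are $t_0,c>0$ such that $\psi(t)\le t-c$ for all $t\ge t_0$ and all $p\in\mathcal S$. In particular $0$ is always an atom. The points $t_n=\phi^n(t_0)$ depend continuously on $p$, and satisfy $t_{n+1}-t_n\ge c$.

For integers $m,C\ge1$, put $D_n=\omega[t_n,t_{n+m}]$ and
\[
\mathcal E_{m,C}=\{p\in\mathcal S:\ C^{-1}\le D_{n+1}/D_n\le C\text{ for all }n\ge0\}.
\]
These sets are closed. By Lemma \ref{lem:compact} and Baire's theorem, it suffices to show that each has empty interior. This also deals with countably many $\omega$ at once.

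Suppose that $\mathcal E_{m,C}$ has non-empty interior. The interior then contains a finitely supported $p$ with $p_{10}>1/4$. Given $\Delta>0$ and a large $s$, perturb $p$ by moving mass $e^{-s}$ from $10$ to $\lceil e^{s+\Delta}\rceil$. Because $\Phi(n)=o(n)$, the perturbed distribution lies in $\mathcal E_{m,C}$ once $s$ is large enough in terms of $\Delta$. From now on $f$, $\psi$ and $t_n$ refer to this distribution.

Using \eqref{eq:trunc} and $x/2\le G(x)\le x$, we get $f(x)\asymp x+\min(e^{-s},e^\Delta x)$. Hence
\begin{equation}\label{eq:kink}
\big|\psi(t)-\min\big(t,\max(s,t-\Delta)\big)\big|\le B\qquad(t>0),
\end{equation}
with $B>0$ independent of $s$ and $\Delta$. Take $\Delta\ge B$, and let $j$ be the first index with $t_j>s+B$. Applying \eqref{eq:kink} to $t_{i-1}=\psi(t_i)$, we find that:
\begin{itemize}
\item $t_i-t_{i-1}\le2B$ for $i<j$, and $t_i-t_{i-1}\le2\Delta$ for all $i$;
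\item $s-B\le t_{j-1}\le s+B$;
\item $s+\Delta<t_{j+1}<t_{j+1+m}\le s+a\Delta$, where $a=2m+5$.
\end{itemize}

For large $s$, the interval $[s-(2m+1)B,\,s+B]$ contains $[t_{j-1-m},t_{j-1}]$. It is contained in $[t_{j-r},t_j]$, where $r$ depends only on $m$, $B$ and $c$. Let $\Omega(s)>0$ be the increment of $\omega$ over this interval. By the definition of $\mathcal E_{m,C}$, each of $D_{j-1},D_j,D_{j+1}$ is comparable to $\Omega(s)$, with constants independent of $s$ and $\Delta$. So there is a $C'$ such that, for each $\Delta\ge B$ and all sufficiently large $s$,
\begin{align}
\omega[s+B,s+\Delta]&\le D_{j-1}+D_j\le C'\Omega(s),\label{eq:up}\\
\omega[s+\Delta,s+a\Delta]&\ge D_{j+1}\ge\Omega(s)/C'.\label{eq:down}
\end{align}

The outer terms here involve only $\omega$, and not the perturbed distribution. Fix an integer $k>C'^2$ and take $s$ large. Add up \eqref{eq:down} for $\Delta=B,aB,\dots,a^{k-1}B$, and compare with \eqref{eq:up} for $\Delta=a^kB$. This gives $k/C'\le C'$, a contradiction.
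\end{proof}

For part (b) we prescribe the map $\sigma$ of Theorem \ref{thm:heavy}(a), and make the shape of its orbits drift slowly back and forth.

\begin{proof}[Proof of Theorem \ref{thm:optimal}(b)]
Let $\alpha=K\gamma$ and $\lambda=1/\alpha$, and fix $1<s_-<s_+<\lambda$. We have $\sum_n\epsilon(K\lambda^{n+2})=\infty$. So there is a sequence $s_n\in[s_-,s_+]$, $n\ge0$, taking each of the values $s_\pm$ infinitely often, with
\[
|s_{n+1}-s_n|\le\epsilon(K\lambda^{n+2}).
\]
We can also make these increments uniformly as small as we like, and make them tend to zero.

Let $\sigma(t)=\alpha t$ for $t\le\lambda$. Beyond $\lambda$, let $\sigma$ interpolate linearly between the values
\[
\sigma(\lambda^{n+1})=\lambda^n,\qquad\sigma(s_{n+1}\lambda^{n+1})=s_n\lambda^n\qquad(n\ge0).
\]
The slopes of $\sigma$ are positive and tend to $\alpha$. They are bounded by some $\kappa<1$ if the increments of $s_n$ are small enough. Also $|\sigma(t)-\alpha t|\le t\epsilon(Kt)$ for $t\ge\lambda$.

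Define $M\ge K$ by
\[
\P(M>k)=\exp\big(-\sigma(K^{-1}\log(k+1))\big),\qquad k\ge K.
\]
Then $p_K>0$, the tail is regularly varying with index $-\gamma$, and \eqref{eq:davies} holds. So Theorem \ref{thm:heavy}(a) applies, and \eqref{eq:shadow} holds with $\Lambda$ continuous and strictly increasing. The range of $\Lambda$ is an interval which is unbounded above and is mapped into itself by $\sigma$. It therefore contains $(0,\infty)$.

The map $\alpha^n\sigma^{-n}$ sends $1,s_0,\lambda$ to $1,s_n,\lambda$, and is linear on each of $[1,s_0]$ and $[s_0,\lambda]$. It also fixes every $\lambda^i$ with $i\ge0$. So by \eqref{eq:shadow}, $\alpha^n\phi^n(t)$ is bounded in $n$ for each $t$.

Suppose that $(L_n-b_n)/a_n$ has a non-constant limit. Then the quantile functions converge. That is, $Q_n(t)=(\phi^n(t)-b_n)/a_n$ converges to a finite non-constant monotone function $Q$, at all of its continuity points. Choose continuity points $u_1<u_2$ in $\Lambda^{-1}((1,s_0))$, and $u_3<u_4$ in $\Lambda^{-1}((s_0,\lambda))$. By \eqref{eq:shadow} there are constants $C_1,C_2>0$ with
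\[
Q_n(u_2)-Q_n(u_1)\sim\frac{C_1(s_n-1)}{\alpha^na_n},\qquad
Q_n(u_4)-Q_n(u_3)\sim\frac{C_2(\lambda-s_n)}{\alpha^na_n}.
\]
Both sequences have finite limits, but their ratio oscillates between two distinct positive values. So both limits are zero, and $\alpha^na_n\to\infty$. Since $\alpha^n\phi^n(t)$ is bounded for each $t$, the function $Q$ is then constant. This is a contradiction.
\end{proof}

\end{document}
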